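\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title[Shrinkers with nonnegative Ricci curvature]
{Shrinkers with nonnegative Ricci curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete $n$-dimensional shrinkers $Ric+\mathrm{Hess}\,f=\tfrac12g$ with nonnegative Ricci curvature, with no condition on the sectional curvature. First, we prove that a nonflat such shrinker with bounded scalar curvature either is a finite quotient of $\R^{n-2}\times\Sp^2$ or has volume growth at most $r^{n-3}$. In particular, these quotients and the Gaussian shrinker are the only ones with $\sup R<3/2$. The exponent and the constant are both sharp. Second, without any curvature bound, we prove that the shrinker splits off every Euclidean factor of an asymptotic cone. The proofs use the reduced distance, the heat flow of almost linear functions, and the Gauss-Bonnet formula on the fibers of a fibration by two-spheres.
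\end{abstract}
\maketitle

\section{Introduction}

A complete Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a \emph{gradient shrinking Ricci soliton}, or \emph{shrinker}, if
\begin{equation}\label{sol}
Ric+\mathrm{Hess}\,f=\tfrac12g.
\end{equation}
Shrinkers generate the self-similarly shrinking Ricci flows and model Type I singularities \cite{EMT,Na}. They are classified for $n\le3$ \cite{CCZ,Ha,Pe2}. In higher dimensions, classifications are known only under further hypotheses.

Munteanu and Wang \cite{MW} proved that a shrinker with nonnegative sectional curvature and positive Ricci curvature is compact. H.-D. Cao asked whether positive Ricci curvature alone is enough. A stronger form of the question asks whether the universal cover of a noncompact shrinker with $Ric\ge0$ must split off a line; see \cite[Questions 1.1 and 1.2]{SX}.

The answer is yes if the second intermediate Ricci curvature is nonnegative \cite{LN,SX,WW1}, and for K\"ahler shrinkers by a recent theorem of Xu and Zhang \cite{XZ}. Lai and Wu \cite{LaW} showed that $Ric$ has constant rank under any of the stronger intermediate Ricci conditions, and that this fails locally under $Ric\ge0$. In dimension four, G. Wu and J.-Y. Wu \cite{WW2} characterized $\R\times\Sp^3$ and $\R^2\times\Sp^2$ among shrinkers with $Ric\ge0$. They did so under additional conditions on the sectional curvature, the bi-Ricci curvature, the Ricci eigenvalues or the Euler characteristic. Their paper is our starting point.

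The difficulty is that the term $Rm*Ric$ in the equation for the Ricci tensor has no sign when only $Ric\ge0$ is known. We give two arguments that do not estimate this term and that work in every dimension. Throughout, $n\ge3$, $R$ is the scalar curvature, and $p$ is a minimum point of $f$.

\subsection{Rigidity when the asymptotic limit is $\R^{n-2}\times\Sp^2$}

Our main result is a gap theorem for the volume growth.

\begin{theorem}\label{main}
Let $(M,g,f)$ be an $n$-dimensional complete nonflat shrinker with $Ric\ge0$ and bounded scalar curvature. Then either $M$ is a finite quotient of $\R^{n-2}\times\Sp^2$, or there is a constant $C$ such that
\[
\Vol B(p,r)\le Cr^{n-3}\qquad\text{for all } r\ge1.
\]
\end{theorem}

The exponent is attained by $\R^{n-3}\times\Sp^3$. The sign condition cannot be dropped, since the shrinkers of \cite{FIK} have bounded curvature and Euclidean volume growth. The bound $Cr^{n-2}$ follows from $\inf R>0$ \cite{Ni} and the recent solution of Gromov's volume growth conjecture \cite{An,Ge,KZ}. Theorem \ref{main} identifies the shrinkers that attain this order and shows that all others lose a full dimension.

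\begin{corollary}\label{gap}
Let $(M,g,f)$ be an $n$-dimensional complete shrinker with $Ric\ge0$ and $\sup R<3/2$. Then $M$ is $\R^n$ or a finite quotient of $\R^{n-2}\times\Sp^2$.
\end{corollary}

The constant is sharp, because $R=3/2$ on $\R^{n-3}\times\Sp^3$. Theorems 1.4 and 1.5 of \cite{WW2} are the simply connected case of dimension four, with the extra assumption that $K\le1/2$ or that the bi-Ricci curvature is nonnegative. The same proof shows that a single limit at infinity determines the shrinker.

\begin{theorem}\label{limit}
Let $(M,g,f)$ be an $n$-dimensional complete nonflat shrinker with $Ric\ge0$ and bounded scalar curvature. Suppose that for some sequence $x_j\in M$ the spaces $(M,g,x_j)$ converge in the pointed Gromov-Hausdorff sense to a product $\R^{n-2}\times Y$. Then $M$ is a finite quotient of $\R^{n-2}\times\Sp^2$.
\end{theorem}

No bound on the full curvature tensor is assumed, and the asymptotic cone may be singular. We therefore work in a single conical region.

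The idea is as follows. The reduced volume shows that one accurate neck in the associated Ricci flow remains a neck up to the singular time. Solving the heat equation then gives a fibration of this region by two-spheres. Since $Ric\ge0$, each fiber has area at most $8\pi$. The Gauss-Bonnet formula shows that the deficit $\alpha\ge0$ satisfies approximately $\Delta\alpha+\alpha\le0$ on a large ball of the base. This is impossible unless $\alpha$ vanishes. The use of the Gauss-Bonnet formula to follow the area of a sphere under the Ricci flow goes back to Hamilton \cite{Ha}. In the K\"ahler case, Li and Zhang \cite{LZ} use the areas of holomorphic spheres to study the same cylinder.

\subsection{Rigidity when the asymptotic cone contains a line}

An \emph{asymptotic cone} of $M$ is a pointed Gromov-Hausdorff limit of $(M,r_j^{-2}g,p)$ with $r_j\to\infty$. Our second result has no restriction on the curvature or the volume growth.

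\begin{theorem}\label{split}
Let $(M,g,f)$ be a complete shrinker with $Ric\ge0$. If some asymptotic cone of $M$ splits off $\R^k$, then $M$ is isometric to $\R^k\times N$ for a shrinker $N$. In particular, if some asymptotic cone is $\R^k$, then $M=\R^k\times N$ with $N$ compact.
\end{theorem}

This is false for general manifolds with $Ric\ge0$: the Riemannian Schwarzschild metric has asymptotic cone $\R^3$ but contains no line. The proof is a parabolic form of the Cheeger-Gromoll argument, with Busemann functions built from the reduced distance. For a different use of Busemann functions on shrinkers, see \cite{SX}.

Thus Cao's question has a positive answer for shrinkers with a line in an asymptotic cone, and for shrinkers with bounded $R$ whose volume growth is not $O(r^{n-3})$. We do not settle it in general. In particular, we do not exclude a four-dimensional shrinker with $Ric>0$ and one end asymptotic to $\R\times\Sp^3$.

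Section \ref{pre} collects the known results that we use. Theorem \ref{main}, Corollary \ref{gap} and Theorem \ref{limit} are proved in Section \ref{S2}, and Theorem \ref{split} in Section \ref{line}. Two technical propositions are proved in the Appendix.

\section{Preliminaries}\label{pre}

After adding a constant to $f$, we have
\begin{equation}\label{ids}
\begin{gathered}
R+\Delta f=\tfrac n2,\qquad R+|\nabla f|^2=f,\\
\nabla R=2Ric(\nabla f),\qquad \Delta_fR=R-2|Ric|^2,
\end{gathered}
\end{equation}
where $\Delta_f=\Delta-\nabla f\cdot\nabla$. A shrinker is real analytic \cite{Ko1} and has finite fundamental group \cite{Wy}. By \cite{CZ,HM},
\begin{equation}\label{pot}
\tfrac14\big(d(p,x)-5n\big)_+^2\le f(x)\le\tfrac14\big(d(p,x)+\sqrt{2n}\big)^2.
\end{equation}

For $t<0$ we always write $\tau=|t|$, and likewise $\tau'=|t'|$, $\tau_j=|t_j|$. Let $\phi_t$ be the flow of $\nabla f$ for time $-\log\tau$, and set $f_t=f\circ\phi_t$. Then $g(t)=\tau\phi_t^*g$ is a Ricci flow with $g(-1)=g$. We write $d_t$, $B_t$, $\Vol_t$ for its distance, balls and volume. The flow is self-similar, so any time can be moved to $-1$ by a rescaling and a diffeomorphism. If $Ric\ge0$, then \eqref{ids} gives, at each fixed point of $M$,
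\begin{equation}\label{mono}
\partial_tg\le0,\qquad \partial_t(\tau R)\ge0,\qquad \partial_t(\tau f_t)=-\tau R.
\end{equation}

Suppose in addition that $M$ is nonflat and $R\le\Lambda$. By \cite{Ni} and the noncollapsing theorem of \cite{LW}, there are $c_0,\kappa>0$ with
\begin{equation}\label{typeI}
c_0\le\tau R\le\Lambda,\qquad \Vol_tB_t(x,\sqrt\tau)\ge\kappa\tau^{n/2}.
\end{equation}
Since $0\le Ric\le\Lambda g/\tau$, Lemma 8.3(b) of \cite{Pe1} shows that the pseudodistance $d_0=\lim_{t\to0}d_t$ satisfies
\begin{equation}\label{dist}
d_0\le d_t\le d_0+C_0\sqrt\tau,\qquad C_0=C_0(n,\Lambda).
\end{equation}
Let $\cC$ be the metric quotient of $(M,d_0)$. As $(M,g(t),p)$ is isometric to $(M,\tau g,p)$, the space $\cC$ is the unique asymptotic cone of $M$.

We need the following facts on Ricci limit spaces.

\begin{theorem}\label{CCN}
Let $X$ be a pointed Gromov-Hausdorff limit of complete $n$-manifolds with $Ric\ge0$.
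\begin{itemize}
\item[(a)] If $X$ contains a line, then $X=\R\times Z$ \cite{CC}.
\item[(b)] There is an integer $\dim X$ such that, at almost every point for a limit measure, all tangent cones are $\R^{\dim X}$. Such points are dense \cite{CoN}. The integer $\dim X$ is lower semicontinuous under pointed convergence of such spaces \cite{KL}.
\item[(c)] If the manifolds have uniformly bounded Ricci curvature and are noncollapsed, then the singular set of $X$ has Hausdorff dimension at most $n-4$ \cite{ChN}.
\end{itemize}
\end{theorem}

We say that a manifold is \emph{$(k,\delta)$-split at $x$ at scale $\rho$} if $B(x,\rho/\delta)$ is $\delta\rho$-close, in the pointed Gromov-Hausdorff sense, to a ball in a product $\R^k\times Z$. The harmonic splitting maps of \cite{CC} and the maximal function inequality give the next statement; see for instance \cite{BPS}.

\begin{theorem}\label{maxf}
For every $\delta\in(0,1)$ there is $\delta'>0$ with the following property. Suppose that a complete $n$-manifold with $Ric\ge0$ is $(k,\delta')$-split at $x$ at scale $\rho$. Then there are a $C(n)$-Lipschitz map $v:B(x,3\rho/\delta)\to\R^k$ and a set $E\subset B(x,\rho)$ with $\Vol E\ge\frac12\Vol B(x,\rho)$, such that the manifold is $(k,\delta)$-split at every $y\in E$ at every scale $\le2\rho$. The Euclidean component of the approximation is $v-v(y)$.
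\end{theorem}

For $t<t_0<0$, the reduced distance based at $(y,t_0)$ is
\[
\ell_{y,t_0}(x,t)=\frac1{2\sqrt{t_0-t}}\inf_\gamma\int_t^{t_0}\sqrt{t_0-s}\,\big(R+|\dot\gamma|^2\big)\,ds,
\]
where $\gamma(t)=x$ and $\gamma(t_0)=y$. Ye \cite{Ye} proved that Perelman's inequalities \cite{Pe1} need only a lower Ricci bound.

\begin{theorem}\label{PY}
On a complete Ricci flow with Ricci curvature bounded below, $\ell=\ell_{y,t_0}$ is locally Lipschitz. Put $w=(4\pi(t_0-t))^{-n/2}e^{-\ell}$ and $\bar L=4(t_0-t)\ell$. Then, in the sense of distributions,
\[
(-\partial_t-\Delta+R)w\le0,\qquad (\partial_t-\Delta)\bar L\ge-2n,
\]
and $\int w\,dv_t$ is nondecreasing in $t$.
\end{theorem}

Finally we recall Walczak's formula \cite{Wa}. Let $TM=\cV\oplus\cH$ be an orthogonal splitting with $\cV$ integrable. Denote by $A_\cV,A_\cH$ the symmetrized second fundamental forms, by $H_\cV,H_\cH$ their traces, and by $I_\cH$ the integrability tensor of $\cH$. The sum of the mixed sectional curvatures equals
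\[
\dv(H_\cV+H_\cH)+|H_\cV|^2+|H_\cH|^2-|A_\cV|^2-|A_\cH|^2+|I_\cH|^2 .
\]
If the leaves of $\cV$ are surfaces of Gauss curvature $K_F$, the Gauss equation turns this into
\begin{equation}\label{wal}
\tr_\cV Ric-2K_F=\dv(H_\cV+H_\cH)+|H_\cH|^2-|A_\cH|^2+|I_\cH|^2.
\end{equation}

\section{Classification when the asymptotic limit is $\R^{n-2}\times\Sp^2$}\label{S2}

Until the final proofs of this section, $M$ is a simply connected, noncompact, nonflat shrinker with $Ric\ge0$ and $R\le\Lambda$. We put $m=\dim\cC$. The goal is to show that $m\ge n-2$ forces $M=\R^{n-2}\times\Sp^2$. We first relate $m$ to the volume growth.

\begin{lemma}\label{vol}
{\rm(i)} If $\rho_j\to\infty$ and $(M,\rho_j^{-2}g,x_j)$ converges to $\R^k\times Z$, then $k\le m$, and $Z$ is a point if $k=m$.

{\rm(ii)} There is $C$ such that $\Vol B(p,r)\le Cr^m$ for $r\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{vol}]
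By \eqref{dist}, $\R^k\times Z$ is also the limit of $(\cC,\rho_j^{-1}d_0,x_j)$. So its dimension is at most $m$, by Theorem \ref{CCN}(b). Its dimension is at least $k$, and exceeds $k$ unless $Z$ is a point. This proves (i).

Fix a small $\delta$ and a point of $\cC$ whose tangent cones are $\R^m$. There is $\rho>0$ such that, for all large $r$, $M$ is $(m,\delta')$-split at scale $\rho r$ at some point $x_r$ with $d(p,x_r)\le Cr$. Take $v$ and $E\subset B(x_r,\rho r)$ from Theorem \ref{maxf}. If $\delta$ is small enough, then
\[
|v(x)-v(x')|\ge\tfrac12d(x,x')\qquad\text{for } x,x'\in E,\ d(x,x')\ge1/\delta .
\]
Otherwise we could rescale by $d(x,x')$ and let $\delta\to0$, obtaining a limit $\R^m\times Z$ in which $Z$ is not a point. This contradicts (i).

Hence a maximal $1/\delta$-separated subset of $E$ has at most $Cr^m$ points, and so $\Vol E\le Cr^m$. Volume comparison gives $\Vol B(p,r)\le C\Vol E$, which proves (ii).
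\end{proof}

Let $\bar g(t)=|dz|^2+2\tau g_{\Sp^2}$ be the shrinking cylinder on $\R^{n-2}\times\Sp^2$. It has $\tau R=1$, and its spheres have area $8\pi\tau$. We call $(x,-1)$ the \emph{center of an $\eps$-neck} if there is an embedding of $\{|z|<1/\eps\}\times\Sp^2$ into $M$, with $x$ in the image of $\{0\}\times\Sp^2$, under which $g(t)$ is $\eps$-close to $\bar g(t)$ in $C^{[1/\eps]}$ for all $t\in[-1/\eps,-\eps]$. Centers at other times are defined by rescaling, without translating time.

\begin{lemma}\label{neck}
For every $\eps>0$ there is $\delta>0$ such that, if $(M,g(t))$ is $(n-2,\delta)$-split at $x$ at scale $\sqrt\tau$, then $(x,t)$ is the center of an $\eps$-neck.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{neck}]
It suffices to show that if $(M,g(-1),x_j)$ converges to $\R^{n-2}\times Y$, then the flows subconverge smoothly to $\bar g(t)$ on $(-\infty,0)$.

The singular set of the limit is invariant under the translations of $\R^{n-2}$. So it is empty, by \eqref{typeI} and Theorem \ref{CCN}(c). The same applies to all limits of $\R^{n-2}\times Y$ with moving base points. Hence there is $\rho>0$ such that all $\rho$-balls of the limit have almost Euclidean volume.

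Because $Ric$ is bounded, $g(t)$ is almost isometric to $g(-1)$ for $|t+1|\le c$, with $c$ small. So, within any fixed distance of $x_j$ and for $j$ large, the $\rho/2$-balls have almost Euclidean volume at these times. This bounds the curvature uniformly for $|t+1|\le c/2$. Indeed, point-picking would otherwise produce a complete nonflat Ricci-flat manifold with almost Euclidean volume growth, contrary to \cite{And}.

Thus the flows subconverge smoothly, for $t$ near $-1$, to a complete flow with bounded curvature. This flow splits as $\R^{n-2}\times(Y,h(t))$, forward in time by uniqueness \cite{ChZ} and backward in time by \cite{Ko2}. By \eqref{typeI}, $Y$ is a compact surface with $c_0\le\tau R_h\le\Lambda$. We can therefore repeat the argument in steps of a fixed size in $\log\tau$, and the convergence extends to $(-\infty,0)$.

Now $h(t)$ is a Type I ancient flow on a compact surface, so it is round \cite[Section 26]{Ha}. It becomes extinct at $t=0$ because $R_h\ge c_0/\tau$. Finally $Y=\Sp^2$, as $M$ is orientable.
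\end{proof}

Next we show that an accurate neck survives up to the singular time. We use the reduced distance $\ell_y$ and the reduced volume $\widetilde V_y$ based at time $0$, which are constructed in Proposition \ref{red}.

\begin{proposition}\label{persist}
Assume $m\ge n-2$. For every $\eps>0$ there is $x_0\in M$ such that every $(x,t)$ with $d_0(x,x_0)\le1/\eps$ and $-1/\eps\le t<0$ is the center of an $\eps$-neck.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{persist}]
We may assume that $\eps$ is so small that $|\tau R-1|<1/4$ on an $\eps$-neck.

\medskip
\textbf{Claim 1}: For each $y\in M$ there are centers $(y_j,t_j)$ of $\eps_j$-necks with $\eps_j\to0$, $t_j\to0$ and $d_0(y,y_j)\to0$. Consequently $\widetilde V_y(t)\le2/e$ for all $y$ and $t$.

Let $\delta>0$. By Theorem \ref{CCN}(b) we can choose $y'$, arbitrarily $d_0$-close to $y$, at which the tangent cones of $\cC$ are $\R^m$. Then there are arbitrarily small $\rho$ such that, for all $t$ close to $0$, $g(t)$ is $(n-2,\delta')$-split at $y'$ at scale $\rho$. Theorem \ref{maxf} gives a point of $B_t(y',\rho)$ at which $g(t)$ is $(n-2,\delta)$-split at scale $\sqrt\tau$. Lemma \ref{neck} now gives the necks. By Proposition \ref{red}(b) and (c),
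\[
\widetilde V_y(t)=\lim\widetilde V_{y_j}(t)\le\lim\widetilde V_{y_j}(t_j)=2/e .
\]

\medskip
\textbf{Claim 2}: There is $\eta>0$ with the following property. Suppose that, for all $y$ with $d_0(x,y)\le\sqrt\tau/\eta$, the point $(y,t)$ is the center of an $\eps$-neck and $\widetilde V_y(2t)\ge2/e-\eta$. Then $(x,t')$ is the center of an $\eps$-neck for all $t'\in[t,t/2]$.

Suppose not, and take counterexamples $(x_j,-1)$ with $\eta_j\to0$. The necks bound the curvature. So the flows subconverge smoothly on $(-2,-\frac12)$ to a complete flow $(X,x)$ with bounded curvature.

Let $y\in X$ and $y_j\to y$. By Claim 1 and monotonicity, $\widetilde V_{y_j}(t)\to2/e$ on $(-2,-\frac12)$. Proposition \ref{red}(d) then gives a function $\ell_y$ on $X$, at time $-1$, with
\[
Ric+\mathrm{Hess}\,\ell_y=\tfrac12g,\qquad \tfrac14\big(d(\cdot,y)-C_0\big)_+^2\le\ell_y\le\tfrac14d(\cdot,y)^2+\Lambda .
\]
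Write $X=\R^k\times Y$ with $k$ maximal. The function $\ell_y-\ell_x$ has vanishing Hessian, so it is constant on each slice $\{z\}\times Y$. For $y$ in the slice through $x$ we get
\[
\ell_x(y)-\ell_x(x)=\ell_y(y)-\ell_y(x)\le\Lambda .
\]
So $\ell_x$ is bounded on this slice, and $Y$ is a compact shrinker. By \eqref{ids}, the mean value of $R$ on $Y$ is $\frac12\dim Y$. Since $|R-1|\le1/4$, we conclude that $\dim Y=2$.

By Lemma \ref{neck}, the points $(x_j,-1)$ are centers of $\eps_j$-necks with $\eps_j\to0$. This contradicts their choice and proves Claim 2.

\medskip
Set $\tau_i=2^{-i}/\eps$ and $\rho_i=1/\eps+4\sqrt{\tau_i}/\eta$. Then $\rho_{i+1}+\sqrt{\tau_i}/\eta\le\rho_i$. By Claim 1 and self-similarity, we can choose the center $(x_0,-1)$ of a neck as accurate as we wish. By Proposition \ref{red}(c) we can thus arrange that, whenever $d_0(y,x_0)\le\rho_0$, the point $(y,-\tau_0)$ is the center of an $\eps$-neck and $\widetilde V_y(-2\tau_0)\ge2/e-\eta$. The last inequality persists at later times.

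By Claim 2 and induction on $i$, every $(x,t)$ with $d_0(x,x_0)\le\rho_{i+1}$ and $t\in[-\tau_i,-\tau_{i+1}]$ is the center of an $\eps$-neck.
\end{proof}

We now let the Euclidean coordinates of the neck evolve by the heat equation.

\begin{proposition}\label{heat}
Assume $m\ge n-2$. There is $\beta=\beta(n)\in(0,\frac12]$ such that, for all $L\ge10$ and $0<\delta<1/L$, there are $x_0\in M$ and a solution $u:M\times[-1,0)\to\R^{n-2}$ of $\partial_tu=\Delta u$ with the following properties. Put $W=\{d_0(\cdot,x_0)\le3L\}$.
\begin{itemize}
\item[(a)] Every point of $W\times[-1,0)$ is the center of a $\delta$-neck.
\item[(b)] On $W\times[-1,0)$ we have $|\nabla u|\le C(n)$ and
\[
\sum_{i=2}^5\tau^{(i-1)/2}|\nabla^iu|\le\delta\tau^\beta .
\]
\item[(c)] In a $\delta$-neck centered at $(x_0,-1)$, the map $u(\cdot,-1)$ is $\delta$-close to $z$ in $C^1$ on $\Omega=\{|z|<L\}\times\Sp^2$.
\end{itemize}
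\end{proposition}

\begin{proof}[Proof of Proposition \ref{heat}]
Let $T$ be large, let $\eps\ll1/T$, and take $x_0$ from Proposition \ref{persist}. Cut off the coordinate $z$ of the neck at $(x_0,-1)$ in the region $1/(4\eps)\le|z|\le1/(2\eps)$. Let $u$ be the bounded solution of the heat equation with this initial value at time $-T$. The gradient bound is preserved \cite{LW}, so $|\nabla u|\le C(n)$. Interior estimates in the necks give $\sqrt\tau|\nabla^2u|\le C(n)$ whenever $d_0(\cdot,x_0)\le1/\eps$ and $t\ge-T/2$.

The Hessian of each component of $u$ solves the Lichnerowicz heat equation. So Proposition \ref{three} applies to it, with a constant $N=N(n)\ge4$. Start at a point $(x,t)$ with $d_0(x,x_0)\le\sqrt T$ and $t\ge-2$. Let $i$ be the largest integer with $N^i\tau\le T/2$, and apply Proposition \ref{three} $i$ times. The total displacement in $d_0$ is at most $2N\sqrt T$, so all points involved are centers of $\eps$-necks. We obtain
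\[
\sqrt\tau\,|\nabla^2u|\le C2^{-i}\le C(\tau/T)^\beta,\qquad \beta=\log2/\log N .
\]
Interior estimates give the same bound for the higher derivatives. So (b) holds once $T$ is large.

Now fix $T$ and let $\eps\to0$. Then $u$ converges to the solution of linear growth on the cylinder with initial value $z$, which is $z$ itself. This gives (a) and (c).
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{key}
If $m\ge n-2$, then $M=\R^{n-2}\times\Sp^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}]
Take $u$ and $\Omega$ from Proposition \ref{heat}, with $L$ large and $\delta$ small. Below, $C$ depends only on $n$ and $\Lambda$, and $a,b\in\{1,\dots,n-2\}$.

\medskip
\textbf{Step 1}: \emph{The necks become exact.}
Since $Ric(\nabla u)=\dv\nabla^2u-\nabla\Delta u$, property (b) gives
\begin{equation}\label{ricu}
\sum_{i=0}^2\tau^{1+i/2}\big|\nabla^i\big(Ric(\nabla u)\big)\big|\le C\delta\tau^\beta\qquad\text{on } W.
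\end{equation}
Hence $|\partial_t\langle\nabla u^a,\nabla u^b\rangle|\le C\delta\tau^{\beta-1}$. By (c), the gradients $\nabla u^a$ are orthonormal up to $C\delta$ on $\Omega\times[-1,0)$.

Let $x_j\in\Omega$ and $t_j\to0$. By (a) and (b), the manifolds $(M,g(t_j)/\tau_j,x_j)$ subconverge smoothly. The rescaled functions $u^a$ converge, after subtracting constants, to $n-2$ functions with independent parallel gradients. By Lemma \ref{neck} the limit is the cylinder.

Therefore $\tau R\to1$ on $\Omega$ as $t\to0$, and \eqref{mono} gives
\begin{equation}\label{Rle}
\tau R\le1\qquad\text{on }\Omega\times[-1,0).
\end{equation}
Moreover, uniformly for $x\in\Omega$, the component through $x$ of the level set of $u(\cdot,t)$ is a sphere of $g(t)$-area $(8\pi+o(1))\tau$ and diameter at most $C\sqrt\tau$.

\medskip
\textbf{Step 2}: \emph{A fibration by spheres.}
Fix $t_*\in(-\frac12,0)$. From now on $o(1)$ denotes a quantity that tends to zero, uniformly on $\Omega$, as $t_*\to0$. Define
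\[
\varpi=u(\cdot,t_*),\quad \theta=d\varpi,\quad \cV=\ker\theta,\quad G^{ab}(t)=\langle\theta^a,\theta^b\rangle_{g(t)} .
\]
The first three objects do not depend on $t$.

Norms of covectors are nondecreasing in $t$, by \eqref{mono}. Integrating $\partial_tdu=d\Delta u$ and using \eqref{ricu}, we find on $\Omega\times[-1,t_*]$ that
\begin{equation}\label{theta}
|\theta-du|+\tau|Ric(\theta)|\le C\delta\tau^\beta,\qquad |G-I|\le C\delta .
\end{equation}
Also $|\varpi-u(\cdot,-1)|\le C\delta$. So $\varpi$ is $C\delta$-close to $z$ in $C^1(\Omega)$ at time $-1$. For $|w|<L-1$, the fibers $F_w=\Omega\cap\varpi^{-1}(w)$ are therefore graphs over $\Sp^2$, and they form a smooth fibration.

By \eqref{theta} and (a), at each time $\cV$ is $C\delta$-close to the tangent plane of the sphere of the neck. Hence $Ric\ge\frac{1-C\delta}{2\tau}g$ on $\cV$. For small $\delta$ it follows that
\begin{equation}\label{vert}
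|Y|_{t'}\le(\tau'/\tau)^{\frac12-\frac\beta4}|Y|_t\qquad(Y\in\cV,\ -1\le t\le t'\le t_*).
\end{equation}

Let $\dot\Gamma$ be the time derivative of the connection. Then $|\dot\Gamma|\le C\tau^{-3/2}$ by (a). Comparing the two formulas
\[
\partial_t\nabla^2u=\Delta_L\nabla^2u,\qquad \partial_t\nabla^2u=\nabla^2\Delta u-\dot\Gamma\cdot du,
\]
we get $|\dot\Gamma\cdot du|\le C\delta\tau^{\beta-3/2}$. With \eqref{theta} this gives
\[
|\partial_t\nabla\theta|=|\dot\Gamma\cdot\theta|\le C\delta\tau^{\beta-3/2}.
\]
At time $t_*$ we have $\nabla\theta=\nabla^2u$. Integrating from $t$ to $t_*$ and using \eqref{vert}, we obtain
\begin{equation}\label{dtheta}
|\nabla_Y\theta|_t\le C\delta\tau^{\beta-\frac12}|Y|_t\qquad(Y\in\cV).
\end{equation}
Since $\theta(A_\cV(Y,Y'))=-(\nabla_Y\theta)(Y')$, this and the Gauss equation give, at time $-1$,
\begin{equation}\label{fib}
|A_\cV|+|2K_F-1|\le C\delta .
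\end{equation}

\medskip
\textbf{Step 3}: \emph{The area deficit controls the horizontal metric.}
Let $\cH$ be the $g(t)$-orthogonal complement of $\cV$. Put
\[
\sigma=1-\tau\tr_\cV Ric=(1-\tau R)+\tau\tr_\cH Ric,\qquad D=\int_{-1}^{t_*}\sigma\,\frac{dt}\tau .
\]
Both terms of $\sigma$ are nonnegative, by \eqref{Rle} and $Ric\ge0$.

The area element of a fiber satisfies $\partial_t\log(dA/\tau)=\sigma/\tau$. From now on $dA$ and $\mathcal A(w)=\mathrm{Area}(F_w)$ refer to time $-1$. By Step 1,
\[
\int_{F_w}e^D\,dA=8\pi+o(1).
\]
So we can choose a constant $c_*=o(1)$ such that the smooth function $\alpha=8\pi+c_*-\mathcal A$ satisfies
\begin{equation}\label{alpha}
0\le\int_{F_w}D\,dA\le\alpha(w)\qquad(|w|<L-1).
\end{equation}

For a unit vector $\xi\in\R^{n-2}$, let $\theta_\xi=\xi_a\theta^a$ and $\lambda=\tau Ric(\theta_\xi,\theta_\xi)$. Then $0\le\lambda\le2\sigma$ and
\begin{equation}\label{Gint}
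G(t_*)(\xi,\xi)-G(-1)(\xi,\xi)=2\int_{-1}^{t_*}\lambda\,\frac{dt}\tau .
\end{equation}
By (b) and the diameter bound of Step 1, $G(t_*)$ differs by $o(1)$ on $F_w$ from its mean value $\gamma(w)$ over $F_w$. Therefore
\begin{equation}\label{Ggam}
|G(-1)-\gamma|\le CD+o(1),\qquad |\gamma-I|\le C\delta .
\end{equation}

We next bound the derivative of $G(-1)$ along the fibers. Fix $t$ and $0\ne Y\in\cV$. Let $c(s)$, $|s|\le1$, be the $g(t)$-geodesic with $c'(0)=\sqrt\tau\,Y/|Y|_t$. Let $e(s)$ be the parallel transport of $\theta_\xi$ along $c$, and put $\varphi(s)=\tau Ric(e,e)\ge0$.

By (b) and \eqref{theta}, $e$ differs from $\xi_a\,du^a$ by at most $C\delta\tau^\beta$. So \eqref{ricu}, (a) and (b) give $\varphi+|\varphi''|\le C\delta\tau^\beta$ on $[-1,1]$. Since $\varphi$ is nonnegative, Taylor's formula yields
\[
|\varphi'(0)|^2\le C\delta\tau^\beta\varphi(0)=C\delta\tau^\beta\lambda .
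\]
The Cauchy-Schwarz inequality for the nonnegative form $Ric$ gives
\[
\tau|Ric(\nabla_Y\theta_\xi,\theta_\xi)|\le C\sqrt\lambda\,|\nabla_Y\theta|.
\]
Combining these two bounds with \eqref{dtheta} and \eqref{vert}, we get
\[
|Y\lambda|\le C\sqrt{\delta\lambda}\;\tau^{\frac{\beta-1}2}|Y|_t\le C\sqrt{\delta\lambda}\;\tau^{\beta/4}|Y|_{-1}.
\]
Also $|YG(t_*)|=o(1)|Y|_{-1}$, by \eqref{dtheta} and \eqref{vert}. Differentiating \eqref{Gint} and applying the Cauchy-Schwarz inequality in $t$, we obtain
\[
|YG(-1)|^2\le\big(C\delta D+o(1)\big)|Y|^2_{-1}.
\]

Let $X_a$ be the horizontal lifts of the coordinate fields of $\R^{n-2}$. Then $\langle X_a,X_b\rangle=(G^{-1})_{ab}$, and $[Y,X_a]$ is vertical for every vertical field $Y$. Hence $\langle A_\cH(X_a,X_b),Y\rangle=-\frac12Y(G^{-1})_{ab}$. Thus, at time $-1$,
\begin{equation}\label{AH}
|A_\cH|^2\le C\delta D+o(1).
\end{equation}

\medskip
\textbf{Step 4}: \emph{The Gauss-Bonnet formula.}
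We now work at time $-1$. Let $\psi\ge0$ be a smooth function supported in $\{|w|\le L/2\}$, and regard it as a function on $\Omega$ through $\varpi$. Its gradient $\partial_a\psi\,G^{ab}X_b$ is horizontal, while $H_\cH$ is vertical. Multiply \eqref{wal} by $\psi$, integrate, and use $\tr_\cV Ric\le1$. This gives
\begin{equation}\label{weak}
0\le\int_\Omega\Big(\psi(1-2K_F)+\langle H_\cV,\nabla\psi\rangle+\psi|A_\cH|^2\Big)dv .
\end{equation}

By the coarea formula, $dv=J\,dA\,dw$ with $J=(\det G)^{-1/2}$. Put $\mu=(\det\gamma)^{-1/2}$. The Gauss-Bonnet formula and the first variation of area give
\[
\int_{F_w}(1-2K_F)\,dA=-\alpha+o(1),\qquad \int_{F_w}\langle H_\cV,X_b\rangle\,dA=\partial_b\alpha .
\]
We replace $J$ by $\mu$ and $JG$ by $\mu\gamma$, and estimate the errors by \eqref{fib}, \eqref{Ggam} and \eqref{alpha}. Using also \eqref{AH}, we get
\begin{align*}
\int_{F_w}(1-2K_F)J\,dA&\le-\mu\alpha+C\delta\alpha+o(1),\\
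\int_{F_w}\langle H_\cV,\nabla\psi\rangle J\,dA&\le\mu\gamma^{ab}\partial_a\psi\,\partial_b\alpha+|\partial\psi|\big(C\delta\alpha+o(1)\big),\\
\int_{F_w}|A_\cH|^2J\,dA&\le C\delta\alpha+o(1).
\end{align*}
Given $\eta\in(0,1)$, choose $t_*$ so close to $0$ that these $o(1)$ terms are at most $\delta\eta$. Then \eqref{weak} becomes
\begin{equation}\label{super}
\int\mu\psi\alpha\,dw\le\int\mu\gamma^{ab}\partial_a\psi\,\partial_b\alpha\,dw+C\delta\int(\psi+|\partial\psi|)(\alpha+\eta)\,dw .
\end{equation}

Let $\zeta$ be a cutoff function that equals $1$ on $B=\{|w|\le L/4\}$, is supported in $\{|w|\le L/2\}$, and has $|\partial\zeta|\le C/L$. Take $\psi=\zeta^2/(\alpha+\eta)$ in \eqref{super}, and write $q=\log(\alpha+\eta)$. The right hand side is at most
\[
\int\Big(-\tfrac12\zeta^2|\partial q|^2+C\zeta|\partial\zeta||\partial q|+C\delta\big(\zeta^2+\zeta|\partial\zeta|+\zeta^2|\partial q|\big)\Big)dw .
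\]
We absorb the terms linear in $|\partial q|$ and obtain
\[
\frac1{|B|}\int_B\frac\alpha{\alpha+\eta}\,dw\le C(L^{-2}+\delta).
\]
Fix $L$ and $\delta$ so that the right hand side is at most $1/4$. This choice does not depend on $\eta$. Then $\alpha\le\eta$ on at least half of $B$. By \eqref{alpha}, there is a set $E_\eta\subset\Omega$ with
\begin{equation}\label{small}
\Vol E_\eta\ge c_1,\qquad\int_{E_\eta}D\,dv\le c_2\eta,
\end{equation}
where $c_1,c_2>0$ do not depend on $\eta$.

\medskip
\textbf{Step 5}: \emph{Conclusion.}
Let $U$ be the sum of the $n-2$ smallest eigenvalues of $Ric$. Then $U\le\tr_\cH Ric$, so
\[
D\ge D_0:=\int_{-1}^{-1/2}(1-\tau R+\tau U)\,\frac{dt}\tau\ge0 .
\]
The continuous function $D_0$ on $\Omega$ does not depend on $t_*$ or $\eta$. Letting $\eta\to0$ in \eqref{small}, we see that $D_0$ vanishes on a set of positive measure. On this set, $R=1$ and $U=0$ at time $-1$.

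The scalar curvature and the third elementary symmetric function of the Ricci eigenvalues are real analytic. They are therefore identically $1$ and $0$ on $M$. Since $Ric\ge0$, the rank of $Ric$ is at most two everywhere. By \eqref{ids}, $|Ric|^2=1/2$, so the eigenvalues are $0,\dots,0,\frac12,\frac12$.

A shrinker with constant scalar curvature and $0\le Ric\le\frac12g$ is a finite quotient of the product of a Euclidean space and an Einstein manifold \cite[Theorem 1.2 and Proposition 1.3]{PW}. Hence $M=\R^{n-2}\times\Sp^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The volume bound is trivial if $M$ is compact. Otherwise we pass to the universal cover, which is a finite cover. If $m\le n-3$, Lemma \ref{vol}(ii) gives the volume bound. If $m\ge n-2$, Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Suppose that $M$ is nonflat, and let $\Lambda=\sup R<3/2$. For $r\ge1$ we have $B_{-r^2}(p,r)\subset B(p,r)$. Since $R\le\Lambda/\tau$,
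\[
\Vol B(p,r)\ge r^{-2\Lambda}\Vol_{-r^2}B_{-r^2}(p,r)=r^{n-2\Lambda}\Vol B(p,1).
\]
As $n-2\Lambda>n-3$, the second alternative of Theorem \ref{main} is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Euclidean factors of limits lift to finite covers, so we may assume that $M$ is simply connected. A blow-down of $\R^{n-2}\times Y$ splits off $\R^{n-2}$. By a diagonal argument, it is a limit of $(M,\rho_j^{-2}g,x_j)$ along a subsequence, with $\rho_j\to\infty$. Lemma \ref{vol}(i) gives $m\ge n-2$, and Proposition \ref{key} applies.
\end{proof}

\section{Splitting when the asymptotic cone contains a line}\label{line}

In this section we assume only that $M$ is a complete shrinker with $Ric\ge0$. Let $\nu_t$ be the probability measure proportional to $e^{-f_t}dv_t$. It solves the conjugate heat equation, and
\begin{equation}\label{moment}
\int d_t(p,\cdot)^2\,d\nu_t=C\tau .
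\end{equation}

\begin{proof}[Proof of Theorem \ref{split}]
It is enough to split off one line, because we can then apply the result to the other factor. So let $(M,g(t_j),p)$ converge to $(\R\times Z,(0,z_0))$, where $t_j\to0$.

Choose points $y_j^\pm$ close to $(\pm K_j,z_0)$, where $K_j\to\infty$ slowly. Put
\[
K_j^\pm=d_{t_j}(p,y_j^\pm),\qquad h_j^\pm=K_j^\pm-d_{t_j}(y_j^\pm,\cdot).
\]
We can arrange that $h_j^++h_j^-\le o(1)$ on $M$, and that $h_j^+$ converges to the coordinate function of $\R\times Z$.

The functions $h_j^\pm$ vanish at $p$ and are $1$-Lipschitz for every $g(t)$ with $t\le t_j$. So, on the fixed manifold $M$, they subconverge locally uniformly to functions $h^\pm$. These satisfy $h^++h^-\le0$ and $|h^\pm|\le d_t(p,\cdot)$ for all $t<0$.

\medskip
\textbf{Claim 3}: $h=h^+$ solves the heat equation on $M\times(-\infty,0)$.

Let $\bar L_j^\pm=4(t_j-t)\ell_{y_j^\pm,t_j}$ and
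\[
b_j^\pm=\frac{(K_j^\pm)^2-\bar L_j^\pm}{2K_j^\pm}.
\]
Since $R\ge0$ and $g(t)\ge g(t_j)$, we have $\bar L_j^\pm\ge d_{t_j}(y_j^\pm,\cdot)^2$, with equality in the limit $t\to t_j$. Together with Theorem \ref{PY}, this gives
\begin{equation}\label{bus}
b_j^\pm\le h_j^\pm-\frac{(h_j^\pm)^2}{2K_j^\pm},\qquad(\partial_t-\Delta)b_j^\pm\le\frac n{K_j^\pm},
\end{equation}
and the first inequality becomes an equality as $t\to t_j$.

By $R\le f_t/\tau$, \eqref{pot} and \eqref{mono}, the function $\bar L_j^\pm$ grows at most quadratically on compact time intervals. We may therefore integrate the second inequality of \eqref{bus} against $\nu_t$, using cutoff functions of $\tau f_t$. By \eqref{moment},
\[
\int b_j^\pm\,d\nu_t\ge-C\sqrt{\tau_j}-\frac{n\tau}{K_j^\pm}.
\]
The right hand side tends to zero, locally uniformly in $t$. On the other hand $b_j^\pm\le h_j^\pm$ and $h_j^++h_j^-\le o(1)$. It follows that $h^-=-h^+$, and that $b_j^\pm\to h^\pm$ in $L^1_{\rm loc}(M\times(-\infty,0))$. By \eqref{bus}, both $h$ and $-h$ are weak subsolutions of the heat equation. This proves Claim 3.

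\medskip
\textbf{Claim 4}: $h$ is not identically zero.

Let $E_j=B_{t_j}(p,1)\cap\{h_j^+>1/2\}$. For large $j$ this set contains a $g(t_j)$-ball of radius $1/8$. By volume comparison,
\begin{equation}\label{Ej}
\Vol_{t_j}E_j\ge c\Vol_{t_j}B_{t_j}(p,1)\ge c\,\tau_j^{n/2}\Vol B(p,1).
\end{equation}
By \eqref{pot}, $\tau_jf_{t_j}\le1$ on $E_j$ for large $j$. So \eqref{mono} gives $\int_{-1}^{t_j}\tau R\,dt\ge f-1$ on $E_j$. Both $\tau R$ and $1/\tau$ are nondecreasing in $t$, and Chebyshev's integral inequality yields
\[
\int_{-1}^{t_j}R\,dt\ge(f-1)\log(1/\tau_j)\qquad\text{on } E_j .
\]
Hence $dv_{t_j}\le\tau_j^{f-1}dv$ on $E_j$.

If $E_j\subset\{f\ge n+1\}$ and $\tau_j\le1/e$, we would get
\[
\Vol_{t_j}E_j\le\tau_j^n\int_Me^{n+1-f}dv .
\]
This contradicts \eqref{Ej} for large $j$. So $E_j$ meets the compact set $\{f\le n+1\}$, and $h\ge1/2$ somewhere. This proves Claim 4.

\medskip
Put $s=-\log\tau$ and $v(s)=h\circ\phi_t^{-1}$. By Claim 3, $\partial_sv=\Delta_fv$ on $(M,g)$. Moreover $|\nabla v|\le e^{-s/2}$ and $|v|\le e^{-s/2}d(p,\cdot)$. Thus $\|v(s)\|_{L^2(e^{-f}dv)}\le Ce^{-s/2}$ for all $s\in\R$. The spectral theorem then gives $\Delta_fh=-\frac12h$. By the weighted Bochner formula, as in \cite{ChengZ},
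\[
\int|\nabla^2h|^2e^{-f}=\int\Big((\Delta_fh)^2-\tfrac12|\nabla h|^2\Big)e^{-f}=0 .
\]
Since $h(p)=0$ and $h\not\equiv0$, the field $\nabla h$ is parallel and nonzero. So $M$ splits off a line.

Finally, if an asymptotic cone of $M=\R^k\times N$ is $\R^k$, then the corresponding asymptotic cone of $N$ is a point. Hence $N$ is compact.
\end{proof}

\section{Appendix}

Here we prove the two propositions used in Section \ref{S2}. The first constructs the reduced distance based at the singular time. Under a Type I bound on the full curvature tensor, this is due to Naber \cite{Na} and Enders, M\"uller and Topping \cite{EMT}. We have only a bound on the Ricci tensor, so we include the argument.

\begin{proposition}\label{red}
Let $M$ be a nonflat shrinker with $Ric\ge0$ and $R\le\Lambda$. Then $\ell_y=\lim_{t_0\to0}\ell_{y,t_0}$ exists. Put $\widetilde V_y(t)=\int(4\pi\tau)^{-n/2}e^{-\ell_y}dv_t$.
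\begin{itemize}
\item[(a)] $\big(d_t(x,y)-C_0\sqrt\tau\big)_+^2\le4\tau\ell_y(x,t)\le d_t(x,y)^2+4\Lambda\tau$.
\item[(b)] $\widetilde V_y(t)$ is nondecreasing in $t$, and continuous in $y$ with respect to $d_0$.
\item[(c)] If $(y_j,t_j)$ are centers of $\eps_j$-necks and $\eps_j\to0$, then $\widetilde V_{y_j}(t_j)\to2/e$.
\item[(d)] Suppose that $(M,g(t),y_j)$ converges smoothly on $(-2,-\frac12)$ to a complete flow with bounded curvature. Suppose also that $\widetilde V_{y_j}(t)$ converges on this interval to a constant. Then $\ell_{y_j}$ subconverges to a smooth function $\ell$ satisfying {\rm(a)} and $Ric+\mathrm{Hess}\,\ell=g/(2\tau)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{red}]
For $s\in[t,t_0]$ we have $g(t_0)\le g(s)\le g(t)$ and $0\le R\le\Lambda/(t_0-s)$. Hence
\begin{equation}\label{lb}
\frac{d_{t_0}(x,y)^2}{4(t_0-t)}\le\ell_{y,t_0}(x,t)\le\frac{d_t(x,y)^2}{4(t_0-t)}+\Lambda .
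\end{equation}
Let $\delta\le1/4$, $t_0,t_0'\in[-\delta^2,0)$ and $d_0(y,y')\le\delta$. We claim that
\begin{equation}\label{base}
|\ell_{y,t_0}-\ell_{y',t_0'}|(x,-1)\le C\delta^{1/4}\big(1+d(x,y)^2\big).
\end{equation}

Let $\gamma$ be a minimizer for $\ell_{y,t_0}(x,-1)$. On $[-1,-\delta]$ the weights $\sqrt{t_0-s}$ and $\sqrt{t_0'-s}$ differ by a factor $1+O(\delta)$. On $[-\delta,t_0]$, let $E_1=\int\sqrt{t_0-s}\,|\dot\gamma|^2ds$, and let $l$ be the $g(t_0)$-length of $\gamma$. Then $l^2\le2\sqrt\delta\,E_1$, and \eqref{dist} gives $d_{-\delta}(\gamma(-\delta),y')\le l+C\sqrt\delta$.

Replace this last piece by a minimizing $g(-\delta)$-geodesic to $y'$, with constant speed in the variable $\sqrt{t_0'-s}$. The new piece contributes at most
\[
\frac{(l+C\sqrt\delta)^2}{2\sqrt{\delta-\delta^2}}+2\Lambda\sqrt\delta\le(1+C\delta)E_1+Cl+C\sqrt\delta .
\]
By \eqref{lb}, $E_1\le C(1+d(x,y)^2)$. This proves \eqref{base}, by symmetry. Replacing instead a short piece next to $(x,t)$, where the metrics are uniformly equivalent, shows in the same way that the functions $\ell_{y,t_0}$ are locally equicontinuous in $(x,t)$, uniformly in the base point.

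The existence of $\ell_y$, and statements (a) and (b), now follow from \eqref{lb}, \eqref{base}, \eqref{dist} and Theorem \ref{PY}. The integrals converge uniformly, by the Gaussian bound and $Ric\ge0$.

For (c) we may take $t_j=-1$. For fixed $t_0$ and bounded $d(x,y_j)$, the minimizers have bounded $g(t_0)$-length, so they stay in the neck. Thus $\ell_{y_j,t_0}$ converges to the reduced distance of the cylinder. By \eqref{base}, $\ell_{y_j}(\cdot,-1)\to|z|^2/4+1$. Therefore $\widetilde V_{y_j}(-1)\to8\pi/(4\pi e)=2/e$.

For (d), equicontinuity gives a locally uniform limit $\ell$. The function $w=(4\pi\tau)^{-n/2}e^{-\ell}$ is a weak subsolution of the conjugate heat equation. It has Gaussian decay and constant integral, so it is a solution. In particular $\ell$ is smooth.

Each $\ell_{y,t_0}$ is a value function, and hence a viscosity solution of its Hamilton-Jacobi equation. In the limit we get $2\partial_\tau\ell+|\nabla\ell|^2=R-\ell/\tau$. The two equations together give
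\[
\tau\big(2\Delta\ell-|\nabla\ell|^2+R\big)+\ell-n=0 .
\]
Perelman's identity \cite[Proposition 9.1]{Pe1} then gives $Ric+\mathrm{Hess}\,\ell=g/(2\tau)$.
\end{proof}

The second proposition is a parabolic estimate in the spirit of Simon's three-annulus lemma \cite{Si}.

\begin{proposition}\label{three}
There is $N=N(n)\ge4$ with the following property. Let $(x,t)$ be the center of a $(4N)^{-1}$-neck. Let $S$ be a symmetric $2$-tensor solving $\partial_tS=\Delta_LS$ on $P=B_t(x,N\sqrt\tau)\times[Nt,t/N]$. Then
\[
\sqrt\tau\,|S|(x,t)\le\tfrac12\sup_{(x',t')\in P}\sqrt{\tau'}\,|S|(x',t').
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{three}]
Otherwise we let $N\to\infty$ and normalize. Interior estimates produce a nonzero solution on the cylinder $\R^{n-2}\times\Sp^2\times(-\infty,0)$ with $\sqrt\tau|S|\le2$.

Decompose $S$ according to the number $q\in\{0,1,2\}$ of indices tangent to $\Sp^2$. Expand each part in eigentensors of the Lichnerowicz Laplacian of the unit sphere. The eigenvalues are of the form $l(l+1)$, with $l\ge1$ when $q=1$. Each coefficient has the form $\tau^{l(l+1)/2}c(z,t)$, where $c$ solves the heat equation on $\R^{n-2}$ and
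\[
|c|\le C\tau^{-\nu},\qquad\nu=\tfrac12\big(l(l+1)+1-q\big).
\]
Thus $\nu\ge\frac12$, except when $q=2$ and $l=0$, in which case $\nu=-\frac12$.

If $\nu>0$, then $\sup|c(\cdot,t)|\to0$ as $t\to-\infty$, so $c=0$ by the maximum principle. If $\nu=-\frac12$, then
\[
|\partial_tc(\cdot,t)|\le\frac{C\sqrt{\tau'}}{t-t'}\qquad\text{for all } t'<t .
\]
Letting $t'\to-\infty$ shows that $c$ does not depend on $t$. Letting $t\to0$ in $|c|\le C\sqrt\tau$ then gives $c=0$. Hence $S=0$, a contradiction.
\end{proof}

\end{document}
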